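\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tg}{\tilde\gamma}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Homogenization for Dissipative, Noisy, Hamiltonian Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Birrell and Wehr on the small mass limit of Hamiltonian systems with drag and noise. The kinetic energy profile enters the equations of motion only as a scalar weight on one vector field. This lets us replace all estimates of the kinetic energy by a single differential inequality for the exponential of a quadratic form. It\^o's formula for a corrected position and one use of Gronwall's inequality then finish the proof. The argument needs weaker assumptions than the original one, and it improves the convergence rate in the uniform norm to the optimal $\sqrt{\epsilon\log(1/\epsilon)}$.
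\end{abstract}

\begin{keyword}
Hamiltonian system \sep homogenization \sep small mass limit \sep noise-induced drift
\MSC[2020] 60H10 \sep 82C31
\end{keyword}
\end{frontmatter}

\section{Introduction}
A particle of mass $m$, subject to drag and random forcing, is commonly described by the stochastic differential equation (SDE)
\begin{align}
dq_t=v_t\,dt,\qquad m\,dv_t=-\gamma v_t\,dt+\sigma\,dW_t.
\end{align}
As $m\to0$ its position approaches the solution of a first order equation. This fact goes back to Smoluchowski and Kramers; see \cite{Nelson}. When $\gamma$ depends on the position, the limiting equation acquires a {\em noise-induced drift}. For Newtonian kinetic energy in any dimension this was proved by Hottovy, McDaniel, Volpe and Wehr \cite{HMVW}. Unbounded coefficients were treated in \cite{HHV} and compact manifolds in \cite{BHVW}.

Birrell and Wehr \cite[Theorem 5.1]{BW} extended the result, with convergence rates for all moments, to time-dependent Hamiltonians that need not be quadratic in the momentum. Their proof rests on a series of kinetic energy estimates, on which the sequels \cite{BW2,BW3} also rely. More recently, Blassel \cite{Blassel} treated non-quadratic kinetic energies by hypocoercivity, but that method requires gradient forces and the fluctuation-dissipation relation.

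In this paper we prove the theorem of Birrell and Wehr, in a stronger form, without estimating the kinetic energy along solutions. The tools are It\^o's formula and the Burkholder-Davis-Gundy and Gronwall inequalities. No result of \cite{BW} is used.

\subsection{The Hamiltonian System with Drag and Noise}
For $x=(q,p)\in\R^n\times\R^n$ and $\epsilon\in(0,\epsilon_0]$, let
\begin{align}\label{H}
H^\epsilon(t,x)=\tilde K\big(\epsilon,t,\,u\cdot A(t,q)u/\epsilon\big)+V(t,q),\qquad u\equiv p-\psi(t,q).
\end{align}
The parameter $\epsilon$ plays the role of the mass. We consider solutions $x^\epsilon_t=(q^\epsilon_t,p^\epsilon_t)$ of
\begin{align}\label{SDE}
dq^\epsilon_t&=\nabla_pH^\epsilon(t,x^\epsilon_t)\,dt,\\
dp^\epsilon_t&=\big(-\gamma\nabla_pH^\epsilon-\nabla_qH^\epsilon+F\big)(t,x^\epsilon_t)\,dt+\sigma(t,x^\epsilon_t)\,dW_t,\notag
\end{align}
where $W$ is a finite-dimensional Wiener process on a filtered probability space with the usual conditions. We put $u^\epsilon_t=p^\epsilon_t-\psi(t,q^\epsilon_t)$.

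Throughout, $A(t,q)$ and $\gamma(t,q)$ are symmetric matrices, $A$, $\gamma$ and $V$ are $C^2$, $\psi$ is $C^3$, and $F(t,x)$ and $\sigma(t,x)$ are continuous. The derivative $\tilde K'=\partial_\zeta\tilde K(\epsilon,t,\zeta)$ is continuous in $(t,\zeta)\in[0,\infty)^2$.

\subsection{Summary of the Main Results}
With summation over repeated indices, define
\begin{enumerate}
\item $\tg_{ik}=\gamma_{ik}+\partial_{q^k}\psi_i-\partial_{q^i}\psi_k$, $\ M=\tg A$, and $\Sigma=\sigma\sigma^T$,
\item $Q^{ijl}=\partial_{q^k}(\tg^{-1})^{ij}A^{kl}-\frac12(\tg^{-1})^{ik}\partial_{q^k}A^{jl}$,
\item $J=\int_0^\infty e^{-yM}\,\Sigma\,e^{-yM^T}dy$,
\item $S^i=Q^{ijl}J_{jl}$, the noise-induced drift,
\item $Y=-\partial_t\psi-\nabla_qV+F$, the total force.
\end{enumerate}
The limiting equation of \cite{BW} is
\begin{align}\label{limit}
d\bar q_t=b(t,\bar q_t)\,dt+g(t,\bar q_t)\,dW_t,\qquad b=\tg^{-1}Y+S,\quad g=\tg^{-1}\sigma,
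\end{align}
where in $b$ and $g$ the momentum is set equal to $\psi(t,q)$.

Our only condition on the growth of $\tilde K$ is that, for some $c_0>0$ and $C_0\geq0$,
\begin{align}\label{coercive}
\zeta\tilde K'(\epsilon,t,\zeta)\geq c_0\zeta-C_0.
\end{align}
Under this condition, and the hypotheses of \cite{BW} on the other coefficients and the initial positions, suppose that $|u^\epsilon_0|\leq C\sqrt\epsilon$. Theorem \ref{thm:main} then gives, for all $T>0$ and $r>0$,
\begin{align}
\sup_{t\leq T}E\big[|q^\epsilon_t-\bar q_t|^r+|u^\epsilon_t|^r\big]&=O\big(\epsilon^{r/2}\big),\label{rate1}\\
E\Big[\sup_{t\leq T}\big(|q^\epsilon_t-\bar q_t|^r+|u^\epsilon_t|^r\big)\Big]&=O\big((\epsilon\log(1/\epsilon))^{r/2}\big)\label{rate2}
\end{align}
as $\epsilon\to0^+$. The result of \cite{BW} has $O(\epsilon^\beta)$, for every $0<\beta<r/2$, on the right side of \req{rate2}. Its assumptions imply ours (see Lemma \ref{lem:K} and \ref{app}), so it is recovered in full. Theorem \ref{thm:prob} gives convergence in probability for unbounded forces. As in \cite[Theorem 5.1]{BW}, we assume that the solutions exist for all time.

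\subsection{Outline of the Proof}
\begin{itemize}
\item In Section \ref{sec:examples} we check by one-variable calculus that the kinetic energies of \cite{BW} satisfy \req{coercive}.

\item In Section \ref{sec:bounds} we write the generator as $wL_0+L_1$. Here $w=2\tilde K'/\epsilon$ is a scalar, and the operators $L_0$ and $L_1$ involve neither $\epsilon$ nor $\tilde K$. One inequality for the exponential of a small multiple of $u\cdot Au/\epsilon$ bounds $u^\epsilon_t$, its supremum, and $\int|w||u^\epsilon_t|^3dt$. The last quantity is controlled by the dissipation, which carries the same weight $w$. No upper bound on $\tilde K'$ is therefore needed.

This step is the main simplification. It replaces all of \cite[Section 3]{BW}, including the a priori integrability lemma, the subdivision of the time interval, and the stochastic convolution inequality taken there from \cite{BHVW}.

\item In Section \ref{sec:limit} we add to $q$ a linear and a quadratic function of $u$, obtaining a function $\Phi$ with $L_0\Phi=O(|u|^3)$. The limiting drift is $L_1\Phi$ at $u=0$. This shows why the limit does not depend on $\tilde K$.

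\item In Section \ref{sec:conv} we compare $\bar q_t$ with $\Phi(t,q^\epsilon_t,u^\epsilon_t)$ instead of $q^\epsilon_t$. One Gronwall estimate then gives both rates. Section \ref{sec:unbounded} localizes the result.
\end{itemize}

Several ingredients are known. The function $\Phi$ is an instance of the corrector method \cite{PS}, applied to overdamped limits in \cite{RXZ,CD} among others. Its linear and quadratic terms encode the integration by parts and the Lyapunov equation of \cite{HMVW,BW}, and the latter equation in \cite{BW} already uses that $\tilde K'$ is a scalar. For Newtonian kinetic energy, both correctors appear explicitly in \cite{LXYZ}. The idea of following a quantity conserved by the fast flow is that of Katzenberger \cite{Katz}. Exponential Lyapunov functions are standard, and the logarithm in \req{rate2} is familiar for the Ornstein-Uhlenbeck process \cite{GP}.

\medskip
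\noindent{\bf Conventions.} We fix an arbitrary $T>0$. All bounds, including Lipschitz bounds and \req{coercive}, are uniform in $t\in[0,T]$, in $\epsilon$, and in the space variables. The positive constants $c$ and $C$ may change from line to line. They may depend on $T$ and on the moment exponent $r$, but not on $\epsilon$. We write $|\cdot|$ for Euclidean norms and $\|Z\|_r=E[|Z|^r]^{1/r}$.

For $r\geq2$ and $t\leq T$, the Burkholder-Davis-Gundy inequality \cite[Theorem 3.3.28]{KS} and H\"older's inequality give
\begin{align}\label{BDG}
E\Big[\sup_{s\leq t}|Z_s|^r\Big]\leq C\int_0^tE\big[|\mu_s|^r+|\nu_s|^r\big]ds
\end{align}
for every It\^o process $Z_t=\int_0^t\mu_s\,ds+\int_0^t\nu_s\,dW_s$.

\section{Examples}\label{sec:examples}
\subsection{The Kinetic Energies of Birrell and Wehr}
Let $K(\epsilon,t,q,z)=\tilde K(\epsilon,t,z\cdot A(t,q)z)$. The hypotheses of \cite{BW} include, for some $\eta>0$,
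\begin{align}\label{BWK}
|\nabla_zK|^2\geq cK-C,\qquad|\nabla_zK|\leq C(1+K),\qquad K\geq c|z|^{2\eta}.
\end{align}

\begin{lemma}\label{lem:K}
If the eigenvalues of $A$ lie in $[c,C]$, then \req{BWK} implies \req{coercive}.
\end{lemma}
\begin{proof}
Fix $\epsilon$ and $t$, and let $k(s)=\tilde K(\epsilon,t,s^2)$ for $s\geq0$. Note that $k'(0)=0$. For $s^2=z\cdot Az>0$ we have $\nabla_zK=k'(s)Az/s$, and both $|Az|$ and $|z|$ are comparable to $s$. Hence
\begin{align}\label{k}
(k')^2\geq ck-C,\qquad|k'|\leq C(1+k),\qquad k\geq cs^{2\eta}.
\end{align}

By the first and third bounds there is $s_0$, independent of $\epsilon$ and $t$, such that $(k')^2\geq ck>0$ on $[s_0,\infty)$. The sign of $k'$ is constant there, and it is positive because $k\to\infty$. Thus $(\sqrt k)'\geq c$, and so $k'\geq c\sqrt k\geq c(s-s_0)$ on $[s_0,\infty)$.

Next, suppose that $k'(s)<0$ at some $s$. The maximum of $k$ on $[0,s]$ is then attained at a point of $[0,s)$, and $k'$ vanishes at that point. The first bound in \req{k} gives $k(s)\leq C$, and the second gives $k'(s)\geq-C$.

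Together these show that $k'(s)\geq cs-C$ for all $s\geq0$. Since $\zeta\tilde K'=sk'(s)/2$ at $\zeta=s^2$, Young's inequality yields \req{coercive}.
\end{proof}
The converse fails. For instance, $\tilde K=e^\zeta$ satisfies \req{coercive} but not the second bound in \req{BWK}.

\subsection{The Free Particle}
Neither of our rates can be improved. Take $n=1$, $A=\gamma=\sigma=1$, $V=F=\psi=0$, $\tilde K=\zeta/2$, and zero initial data. Then
\begin{align}
du^\epsilon_t=-\epsilon^{-1}u^\epsilon_t\,dt+dW_t,\qquad q^\epsilon_t-\bar q_t=-u^\epsilon_t.
\end{align}
The Gaussian variable $u^\epsilon_T$ has variance $\epsilon(1-e^{-2T/\epsilon})/2$, so \req{rate1} is sharp.

The variables $u^\epsilon_{j\epsilon}-e^{-1}u^\epsilon_{(j-1)\epsilon}$, $1\leq j\leq T/\epsilon$, are independent centered Gaussians of variance $\epsilon(1-e^{-2})/2$. Each is at most $2\sup_{t\leq T}|u^\epsilon_t|$. Their maximum exceeds $c\sqrt{\epsilon\log(1/\epsilon)}$ with probability tending to one, so \req{rate2} is sharp as well.

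\section{Momentum and Dissipation Bounds}\label{sec:bounds}
This section needs two assumptions.
\begin{assumption}\label{a1}
The bound \req{coercive} holds, the solutions of \req{SDE} exist for all $t\geq0$, and $|u^\epsilon_0|\leq C\sqrt\epsilon$ a.s.
\end{assumption}
\begin{assumption}\label{a2}
The eigenvalues of $A$ and $\gamma$ lie in $[c,C]$. The functions $\partial_tA$, $\partial_t\psi$, $\nabla_qV$, $F$ and $\sigma$ are bounded.
\end{assumption}

From now on we use $(t,q,u)$ as independent variables. For a function $f$ of these variables we write $f_t=f(t,q^\epsilon_t,u^\epsilon_t)$. Let
\begin{align}
h=\tfrac12u\cdot Au,\qquad w=\frac2\epsilon\tilde K'(\epsilon,t,2h/\epsilon).
\end{align}
By \req{H}, $\nabla_pH^\epsilon=wAu$, and the derivative of $H^\epsilon$ in $q^i$ at fixed $p$ is
$w\,\partial_{q^i}h-\partial_{q^i}\psi_k\,(wAu)^k+\partial_{q^i}V$. Subtracting $d\psi(t,q^\epsilon_t)$ from $dp^\epsilon_t$, we turn \req{SDE} into
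\begin{align}
dq^\epsilon_t=(wAu)_t\,dt,\qquad du^\epsilon_t=\big(Y-w(Mu+\nabla_qh)\big)_t\,dt+\sigma_t\,dW_t.
\end{align}
It\^o's formula therefore reads
\begin{align}\label{Ito}
df_t=(wL_0f+L_1f)_t\,dt+(\nabla_uf\,\sigma)_t\,dW_t,
\end{align}
where
\begin{align}
L_0&=Au\cdot\nabla_q-(Mu+\nabla_qh)\cdot\nabla_u,\\
L_1&=\partial_t+Y\cdot\nabla_u+\tfrac12\Sigma_{ij}\partial_{u_i}\partial_{u_j}.\notag
\end{align}
We use \req{Ito} only for polynomials in $u$ whose coefficients are $C^1$ in $(t,q)$. For these it follows from the product rule, because the paths of $q^\epsilon$ are $C^1$.

Since $\nabla_uh=Au$ and $\tg-\gamma$ is antisymmetric,
\begin{align}\label{L0h}
L_0h=-Au\cdot Mu=-Au\cdot\gamma Au=-\theta h,\qquad\text{with }c\leq\theta(t,q,u)\leq C.
\end{align}

\begin{proposition}\label{prop}
Under Assumptions \ref{a1} and \ref{a2}, for $r\geq2$ and all sufficiently small $\epsilon$,
\begin{align}
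\sup_{t\leq T}\|u^\epsilon_t\|_r&\leq C\sqrt\epsilon,\label{u1}\\
\Big\|\sup_{t\leq T}|u^\epsilon_t|\Big\|_r&\leq C\sqrt{\epsilon\log(1/\epsilon)},\label{u2}\\
\Big\|\int_0^T|w_t|\,|u^\epsilon_t|^3dt\Big\|_r&\leq C\sqrt\epsilon.\label{u3}
\end{align}
\end{proposition}
\begin{proof}
Let $D=1+C_0+wh$. Since $wh=\zeta\tilde K'$ at $\zeta=2h/\epsilon$, \req{coercive} gives
\begin{align}\label{D}
D\geq1+2c_0h/\epsilon,\qquad|w|h\leq CD.
\end{align}
For $a>0$ let $X=e^{ah/\epsilon}$. Applying \req{Ito} to $h$, and then It\^o's formula to the exponential, we get
\begin{align}
\epsilon\,dX_t=aX_t\Big(wL_0h+L_1h+\frac a{2\epsilon}|\sigma^TAu|^2\Big)_tdt+dN_t,
\end{align}
where $N_t=a\int_0^t(X\sigma^TAu)_s\cdot dW_s$. By \req{L0h}, Assumption \ref{a2} and \req{D},
\begin{align}
wL_0h\leq C-cD,\quad L_1h\leq C(1+h)\leq C+C\epsilon D,\quad\frac a{2\epsilon}|\sigma^TAu|^2\leq CaD,
\end{align}
with constants independent of $a$. Hence there are $a_0\in(0,1/2)$ and $c_1,C_1>0$ such that the sum of these three terms is at most $C_1-2c_1D$ whenever $a,\epsilon\leq a_0$. Where $D\geq C_1/c_1$, this is at most $-c_1D$. Elsewhere both $D$ and $X$ are bounded, by \req{D}. Thus
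\begin{align}\label{key}
\epsilon\,dX_t\leq(C-cD_tX_t)\,dt+dN_t,
\end{align}
where constants may now depend on $a$. We also have $X_0\leq C$ and $|u|\leq C\sqrt\epsilon\,X$.

First take $a=a_0$. Because $D\geq1$, \req{key} bounds $e^{ct/\epsilon}X_t$ by $X_0+(C/c)e^{ct/\epsilon}$ plus a local martingale starting at zero. Stopping along a localizing sequence and using Fatou's lemma, we obtain
\begin{align}\label{exp}
\sup_{t\leq T}E\big[e^{a_0h_t/\epsilon}\big]\leq C.
\end{align}
This implies \req{u1}.

Now take $a=a_0/(2r)$. The integrand of $N$ is at most $CX^2$ in norm, and $E[X_t^{2r}]\leq C$ by \req{exp}. So \req{BDG} gives $\|\sup_{t\leq T}|N_t|\|_r\leq C$. Integrating \req{key} gives $\epsilon X_t+c\int_0^tD_sX_s\,ds\leq C+N_t$, and therefore
\begin{align}
\Big\|\sup_{t\leq T}\epsilon X_t\Big\|_r+\Big\|\int_0^TD_tX_t\,dt\Big\|_r\leq C.
\end{align}
The bound on the first term yields \req{u2}, since
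\begin{align}
ah/\epsilon=\log(1/\epsilon)+\log(\epsilon X)\leq\log(1/\epsilon)+\epsilon X.
\end{align}
The bound on the second yields \req{u3}, since $|w||u|^3\leq C|w|h|u|\leq C\sqrt\epsilon\,DX$.
\end{proof}

\section{Derivation of the Limiting Equation}\label{sec:limit}
Call a function $f(t,q)$ {\em regular} if it is $C^1$ and $f$, $\partial_tf$ and $\nabla_qf$ are bounded. Sums and products of regular functions are regular.
\begin{assumption}\label{a3}
The matrices $A$, $\gamma$ and $\nabla_q\psi$, and their first derivatives in $q$, are regular. The functions $\nabla_qV$, $F$ and $\sigma$ are Lipschitz in $x$.
\end{assumption}

In view of \req{Ito} and \req{u3}, we want a function $\Phi$ close to $q$ with $L_0\Phi=O(|u|^3)$. Since $L_0q=Au=\tg^{-1}Mu$, adding $\tg^{-1}u$ to $q$ removes the linear term and leaves
\begin{align}\label{Q}
L_0(q+\tg^{-1}u)=Q(u),\qquad Q(u)^i\equiv Q^{ijl}u_ju_l.
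\end{align}
To remove the quadratic term, we integrate it along the flow of $\dot u=-Mu$, with $t$ and $q$ held fixed:
\begin{align}\label{Phi}
\Phi=q+\tg^{-1}u+B(u),\qquad B(u)=\int_0^\infty Q(e^{-yM}u)\,dy.
\end{align}

\begin{lemma}\label{lem:Phi}
Under Assumptions \ref{a2} and \ref{a3}, $\tg^{-1}$ and the coefficients of the quadratic map $B$ are regular. The functions $b$ and $g$ are continuous, bounded, and Lipschitz in $q$. With $\rho=|u|+|u|^2$,
\begin{align}\label{Phibounds}
|L_0\Phi|\leq C|u|^3,\qquad|\Phi-q|+|L_1\Phi-b|+|\nabla_u\Phi\,\sigma-g|\leq C\rho.
\end{align}
\end{lemma}
\begin{proof}
We have $v\cdot\tg v=v\cdot\gamma v\geq c|v|^2$, so $\tg^{-1}$ exists and is bounded. Let $\partial$ be a derivative in $t$ or $q^i$. The identity $\partial(\tg^{-1})=-\tg^{-1}(\partial\tg)\tg^{-1}$ shows that $\tg^{-1}$, $\nabla_q\tg^{-1}$ and $Q^{ijl}$ are regular.

Along $\dot u=-Mu$ we have $\dot h=-Au\cdot Mu\leq-ch$, by \req{L0h}. Hence $|e^{-yM}|\leq Ce^{-cy}$, and by variation of constants
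\begin{align}
|\partial e^{-yM}|=\Big|\int_0^ye^{-(y-s)M}(\partial M)e^{-sM}ds\Big|\leq Cye^{-cy}.
\end{align}
So the integral defining $B$ converges, may be differentiated under the integral sign, and has regular coefficients.

Differentiating $B(e^{-sM}u)=\int_s^\infty Q(e^{-yM}u)\,dy$ at $s=0$ gives $Mu\cdot\nabla_uB=Q(u)$. With \req{Q}, this leaves
\begin{align}
L_0\Phi=Au\cdot\nabla_qB-\nabla_qh\cdot\nabla_uB,
\end{align}
which is a cubic form in $u$ with bounded coefficients.

The definitions of $B$ and $J$ give $\frac12\Sigma_{km}\partial_{u_k}\partial_{u_m}B^i=Q^{ijl}J_{jl}=S^i$. Therefore
\begin{align}
L_1\Phi&=\big(\tg^{-1}Y+S\big)+(\partial_t\tg^{-1})u+\partial_tB+Y\cdot\nabla_uB,\\
\nabla_u\Phi\,\sigma&=\tg^{-1}\sigma+\nabla_uB\,\sigma.\notag
\end{align}
The same identity shows that $S$ is linear in $\Sigma$ with regular coefficients. So $\tg^{-1}Y+S$ and $\tg^{-1}\sigma$ are continuous, bounded and Lipschitz in $(q,p)$. They are also Lipschitz in $(q,u)$, because $\nabla_q\psi$ is bounded. Their values at $u=0$ are $b$ and $g$, from which they therefore differ by at most $C|u|$. The remaining terms, and $\Phi-q$, are bounded by $C\rho$.
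\end{proof}

Substituting \req{Phibounds} into \req{Ito}, we obtain the limiting equation up to small errors:
\begin{align}\label{dPhi}
d\Phi_t=\big(b(t,q^\epsilon_t)+O(\rho_t+|w_t||u^\epsilon_t|^3)\big)dt+\big(g(t,q^\epsilon_t)+O(\rho_t)\big)dW_t.
\end{align}
The implied constants are deterministic and independent of $\epsilon$.

\section{Convergence Proof}\label{sec:conv}
By Lemma \ref{lem:Phi}, \req{limit} has bounded Lipschitz coefficients. It therefore has a unique global solution $\bar q_t$ for each initial condition.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a1}-\ref{a3} hold, and let $E[|q^\epsilon_0-\bar q_0|^r]=O(\epsilon^{r/2})$ for all $r>0$. Then \req{rate1} and \req{rate2} hold for all $r>0$.
\end{theorem}
\begin{proof}
By H\"older's inequality we may take $r\geq2$. Proposition \ref{prop} gives the claims about $u^\epsilon_t$. Used with exponents $r$ and $2r$, it also shows that \req{u1} and \req{u2} hold with $\rho_t$ in place of $u^\epsilon_t$.

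Let $\Delta_t=\Phi_t-\bar q_t$. By \req{Phibounds}, $\|\Delta_0\|_r\leq C\sqrt\epsilon$ and
\begin{align}\label{compare}
|q^\epsilon_t-\bar q_t|\leq|\Delta_t|+C\rho_t.
\end{align}
Subtracting \req{limit} from \req{dPhi} gives
\begin{align}
\Delta_t=R_t+\int_0^t\big(b(s,q^\epsilon_s)-b(s,\bar q_s)\big)ds+\int_0^t\big(g(s,q^\epsilon_s)-g(s,\bar q_s)\big)dW_s,
\end{align}
where $R_t$ is $\Delta_0$ plus the integrals of the error terms in \req{dPhi}. We bound the term containing $w$ by \req{u3}, and the terms containing $\rho$ by \req{BDG} and \req{u1}. This gives $\|\sup_{t\leq T}|R_t|\|_r\leq C\sqrt\epsilon$.

Since $b$ and $g$ are bounded, $\phi(t)=E[\sup_{s\leq t}|\Delta_s|^r]$ is finite on $[0,T]$. Since they are Lipschitz, \req{BDG} and \req{compare} give
\begin{align}
\phi(t)\leq C\epsilon^{r/2}+C\int_0^tE\big[|q^\epsilon_s-\bar q_s|^r\big]ds\leq C\epsilon^{r/2}+C\int_0^t\phi(s)\,ds.
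\end{align}
By Gronwall's inequality, $\phi(T)\leq C\epsilon^{r/2}$. Both rates now follow from \req{compare} and the two bounds on $\rho_t$.
\end{proof}

\section{Extension to Unbounded Forces}\label{sec:unbounded}
As in \cite{HHV,BW}, local bounds suffice for convergence in probability. We stop the processes instead of modifying the coefficients.

\begin{theorem}\label{thm:prob}
Let Assumption \ref{a1} hold, and let Assumptions \ref{a2} and \ref{a3} hold on each set $\{(q,p):|q|\leq\ell\}$, with constants depending on $\ell$. Let $\bar q_t$ be a solution of \req{limit} defined for all $t\geq0$. Suppose that $|q^\epsilon_0|,|\bar q_0|\leq\ell_0$ a.s. and $\|q^\epsilon_0-\bar q_0\|_2=O(\sqrt\epsilon)$. Then, for every $\delta>0$,
\begin{align}
\lim_{\epsilon\to0^+}P\Big(\sup_{t\leq T}|q^\epsilon_t-\bar q_t|>\delta\Big)=0.
\end{align}
\end{theorem}
\begin{proof}
Take $\delta<1$ and $\ell>\ell_0$, and let
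\begin{align}
\tau=T\wedge\inf\{t:\max(|q^\epsilon_t|,|\bar q_t|)\geq\ell\}.
\end{align}
On $[0,\tau]$, \req{key}, \req{dPhi} and the bounds of Lemma \ref{lem:Phi} hold with constants depending on $\ell$. Stopping $e^{ct/\epsilon}X_t$ at $\tau$ gives $E[1_{t\leq\tau}\,e^{a_0h_t/\epsilon}]\leq C$ in place of \req{exp}.

In the proof of \req{rate2}, the fixed-time bounds \req{exp} and \req{u1} were applied only to integrands. For the stopped processes these integrands carry the factor $1_{t\leq\tau}$. That proof, with $r=2$, therefore gives $\|\sup_{t\leq\tau}|q^\epsilon_t-\bar q_t|\|_2\to0$.

If $\sup_{t\leq T}|\bar q_t|\leq\ell-1$ and $\sup_{t\leq\tau}|q^\epsilon_t-\bar q_t|\leq\delta$, then $|q^\epsilon_\tau|$ and $|\bar q_\tau|$ are both less than $\ell$, so $\tau=T$. Hence
\begin{align}
\limsup_{\epsilon\to0^+}P\Big(\sup_{t\leq T}|q^\epsilon_t-\bar q_t|>\delta\Big)\leq P\Big(\sup_{t\leq T}|\bar q_t|>\ell-1\Big).
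\end{align}
The right side tends to zero as $\ell\to\infty$.
\end{proof}

\appendix
\section{Assumptions}\label{app}
We record where each of our hypotheses is found among Assumptions 1-7 of \cite{BW}, which we denote by BW1-BW7.
\begin{enumerate}
\item The form \req{H} of the Hamiltonian is BW5 and BW6. That $\gamma$ is independent of $p$ is BW4. The standing symmetry and smoothness conditions are in BW1, BW2, BW5 and BW7.
\item BW1 and BW3 contain \req{BWK}, and BW5 bounds the eigenvalues of $A$. So \req{coercive} holds by Lemma \ref{lem:K}. Global existence is part of BW1. BW2 requires $K(\epsilon,0,q^\epsilon_0,u^\epsilon_0/\sqrt\epsilon)\leq C$, which with $K\geq c|z|^{2\eta}$ gives $|u^\epsilon_0|\leq C\sqrt\epsilon$. This is Assumption \ref{a1}.
\item Assumption \ref{a2} is contained in BW2, together with BW5 and BW7 for the bounds on $A$ and $\partial_tA$.
\item Assumption \ref{a3} is contained in BW7, together with the boundedness of $A$ and $\gamma$.
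\end{enumerate}
Thus Theorem \ref{thm:main} contains \cite[Theorem 5.1]{BW}. The bounds on $\partial_tK$, $\nabla_qK$ and $\nabla_z^2K$ in BW1 are not needed, nor are the moments of $q^\epsilon_0$ and $\bar q_0$ separately.

The hypotheses of \cite[Theorem 6.1]{BW} retain \req{BWK}, the smoothness and eigenvalue conditions, and the bound on the initial kinetic energy. They require bounded initial positions that converge at the same rate as before. They also make $F$ and $\sigma$ Lipschitz, and bounded when $q$ is bounded. The other local bounds follow by continuity, so Theorem \ref{thm:prob} applies to the global solutions considered there. The criteria for non-explosion in \cite[Appendix C]{BW} are a separate matter, and we do not reprove them.

\end{document}
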